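\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\S{{\mathcal S}}
\newcommand\fp{\mathrm{fp}}
\newcommand\exc{\mathrm{exc}}

\title[Fixed points and excedances: a short proof]{Fixed points and
excedances under multiple pattern avoidance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Elizalde's theorem on the joint distribution of
fixed points and excedances in permutations that avoid two or more
patterns of length~3. The formulas for involutions follow in a few lines.

The original proof goes through Dyck paths and their tunnels. Here the
main tool is a lemma on the effect of deleting the first entry and the
smallest entry of a 132-avoiding permutation. Every generating function is
then obtained by summing geometric series or by solving a linear equation.
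\end{abstract}

\maketitle

\begin{center} MR Subject Classifications: 05A15, 05A05 \end{center}

\section{Introduction}

Simion and Schmidt \cite{SS} counted the permutations avoiding each set of
patterns of length~3. Robertson, Saracino and Zeilberger \cite{RSZ} began
to refine these counts by the number of fixed points, and Mansour and
Robertson \cite{MR} did so for sets of two or more patterns. Elizalde
\cite{E} found the joint distribution of fixed points and excedances for
these sets.

A permutation \emph{avoids} a pattern $\tau$ if none of its subsequences
is ordered like $\tau$. Let $\S_n$ be the set of permutations of length
$n$, and let $\S(\Sigma)$ be the set of permutations of all lengths
$n\ge0$ that avoid every pattern in $\Sigma$. The \emph{displacement} of
the entry $\pi_k$ is $\pi_k-k$. The entry is an \emph{excedance}, a
\emph{fixed point} or a \emph{deficiency} according as its displacement is
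positive, zero or negative. Writing $\fp(\pi)$ and $\exc(\pi)$ for the
numbers of fixed points and excedances, put
\[F_\Sigma(x,q,z)=\sum_{\pi\in\S(\Sigma)}x^{\fp(\pi)}q^{\exc(\pi)}z^{|\pi|}.\]

\begin{theorem}[\cite{E}]\label{main}
For every $\Sigma\subseteq\S_3$ with $|\Sigma|\ge2$, the series $F_\Sigma$
is rational. It is given by the formulas of Sections \ref{double}
and~\ref{triple}.
\end{theorem}

The proof in \cite{E} maps permutations to Dyck paths by a version of
Krattenthaler's bijection \cite{K}. It translates the statistics into
counts of tunnels, in two different ways, and it translates each pattern
into a condition on paths. The harder families of paths are then counted by
separate arguments, according to their behavior at the midpoint or the
location of certain tunnels. We need none of this. One lemma
(Lemma~\ref{key}) gives a linear equation for each of the pairs
$\{123,132\}$, $\{132,213\}$ and $\{132,231\}$. The other pairs are summed
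directly, and the triples are obtained by restricting the pairs.

The descriptions of the classes in Lemma~\ref{shape} are classical
\cite{SS,MR}. Lemma~\ref{sums} is folklore, and it is implicit in
\cite{MR} for fixed points. Working from both ends at once is also the idea
behind a Dyck path bijection of Elizalde and Deutsch \cite{ED}. Recent work
on related statistics \cite{DGPS,KTZ} handles skew sums by tracking a
shifted diagonal, whereas Lemma~\ref{key} makes a shift parameter
unnecessary. I have not found that lemma in the literature.

Section~\ref{tools} contains the three lemmas. Section~\ref{double} treats
pairs of patterns and Section~\ref{triple} treats larger sets, with the
cases lettered as in \cite{E}. Section~\ref{invol} deals with involutions,
and we close with some remarks.

\section{Weights and decompositions}\label{tools}

Throughout the paper we put
\[e=qz,\qquad f=xz,\qquad t=ez=qz^2.\]
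Give weight $e$ to an excedance, $f$ to a fixed point and $z$ to a
deficiency, and let $w(\pi)$ be the product of the weights of the entries
of $\pi$. Then $F_\Sigma$ is the total weight of $\S(\Sigma)$.

\subsection{Symmetries}
The reflection $(k,\pi_k)\mapsto(n+1-\pi_k,n+1-k)$ preserves
displacements. It exchanges 132 with 213 and fixes the other patterns of
length~3. Sets related by it have the same generating function, and we join
them by~$\approx$.

Inversion negates displacements. It exchanges 231 with 312 and fixes the
other patterns of length~3. For sets related by it, which we join by
$\sim$, the generating functions differ by exchanging $e$ and $z$ while
keeping $f$ and $t$. So it suffices to treat one set in each class.

\subsection{Sums}
The \emph{direct sum} $\alpha\oplus\beta$ is the concatenation of $\alpha$
and $\beta$ with the entries of $\beta$ raised by $|\alpha|$. In the
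\emph{skew sum} $\alpha\ominus\beta$, the entries of $\alpha$ are raised by
$|\beta|$ instead. Let $\iota_n=12\cdots n$ and $\delta_n=n\cdots21$.

\begin{lemma}\label{sums} We have
\begin{enumerate}
\item $w(\alpha\oplus\beta)=w(\alpha)w(\beta)$,
\item $w(\alpha\ominus\beta\ominus\gamma)=t^mw(\beta)$ if $|\alpha|=|\gamma|=m$,
\item $w(\iota_a\ominus\iota_b)=e^az^b$ if $a,b\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) no displacement changes. In (2) the entries of $\beta$ keep their
displacements, those of $\alpha$ become excedances, and those of $\gamma$
become deficiencies. In (3) the displacements are $b$ and $-a$.
\end{proof}

In particular, since $\delta_{n+2}=1\ominus\delta_n\ominus1$,
\[I:=\sum_{n\ge0}w(\iota_n)=\frac1{1-f},\qquad
D:=\sum_{n\ge0}w(\delta_n)=\frac{1+f}{1-t}.\]

The \emph{tail} of a permutation is its longest final segment consisting of
fixed points. A permutation is \emph{open} if it is nonempty and its last
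entry is not its largest. Thus every permutation is uniquely
$\rho\oplus\iota_m$ with $\rho$ open or empty, and $\iota_m$ is its tail.

\begin{lemma}\label{shape}
\begin{enumerate}
\item $\S(123,132)$ consists of the skew sums of blocks $\delta_m\oplus1$,
and $\S(132,213)$ of the skew sums of blocks $\iota_{m+1}$, where $m\ge0$.
\item $\S(132,321)$ consists of the permutations $\iota_c$ and
$(\iota_a\ominus\iota_b)\oplus\iota_c$, where $a,b\ge1$ and $c\ge0$.
\item $\S(132,231)$ consists of the permutations that decrease down to the
entry $1$ and increase after it.
\end{enumerate}
The representations in (1) and (2) are unique.
\end{lemma}

\begin{proof}
In a 132-avoiding permutation, the entries before the maximum exceed those
after it. By induction it is uniquely a skew sum of blocks $\alpha\oplus1$.

(1) An occurrence of 123, 132 or 213 ends higher than it starts, so it lies
inside one block. A block $\alpha\oplus1$ avoids 123 exactly when $\alpha$
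is decreasing, and 213 exactly when $\alpha$ is increasing. In both cases
it avoids 132.

(2) Removing the tail leaves either nothing or a skew sum of two nonempty
permutations, which must be increasing to avoid 321. The listed
permutations avoid both patterns.

(3) Avoiding 132 and 231 means that no entry has smaller entries on both
sides.
\end{proof}

Replacing each entry $v$ by $n+1-v$ exchanges $\oplus$ with $\ominus$ and
$\iota$ with $\delta$. In this way (1) and (2) also describe $\S(312,321)$,
$\S(231,312)$ and $\S(123,312)$.

\subsection{Deleting two entries}
Let $\pi$ be a permutation with $\pi_1>1$. Delete the first entry and the
entry $1$, and relabel the others to get a permutation $\sigma$. Call an
entry of $\sigma$ \emph{high} if in $\pi$ it exceeds $\pi_1$, and
\emph{late} if in $\pi$ it comes after the $1$. For some $i$ and $j$, the
high entries are the $i$ largest entries of $\sigma$ and the late entries
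are the $j$ last. The triple $(\sigma,i,j)$ determines $\pi$, and all
values $0\le i,j\le|\sigma|$ occur. We write $\pi=\sigma^{ij}$ and call
$\pi$ a \emph{child} of $\sigma$. This child is open exactly when $\sigma$
is open or $ij=0$. For example, $563214=(4213)^{11}$.

\begin{lemma}\label{key}
Let $\pi=\sigma^{ij}$ be open and avoid $132$. Then $w(\pi)$ is obtained
from $t\,w(\sigma)$ by changing $f$ to $e$ for each high entry in the tail
of $\sigma$, and $f$ to $z$ for each late entry in the tail. In particular,
$w(\pi)=t\,w(\sigma)$ if $\sigma$ is open or empty.
\end{lemma}

\begin{proof}
The two deleted entries are an excedance and a deficiency, which gives the
factor $t$. Passing from $\sigma$ to $\pi$ raises the value of an entry by
$2$ if it is high and by $1$ otherwise. It raises the position by $2$ if
the entry is late and by $1$ otherwise.

Since $\pi$ avoids 132, the high entries increase from left to right, and
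so do the late ones. No entry is both high and late, for then the maximum
of $\pi$ would be late, and hence last. So the displacement goes up by $1$
at high entries, goes down by $1$ at late entries, and is otherwise
unchanged. This proves the claim for the tail.

A high entry has no larger entry to its left in $\sigma$. It is therefore
an excedance of $\sigma$ unless all the entries to its right are larger. In
that case they are high, hence increasing, and the entry lies in the tail.
In the same way, a late entry outside the tail is a deficiency of $\sigma$.
So no weight changes outside the tail.
\end{proof}

When $132\in\Sigma$, we write $M$ for the total weight of the open members
of $\S(\Sigma)$. Such a member cannot start with $1$, since it would then
be increasing. It is therefore a child of exactly one $\sigma$, and
$\sigma\in\S(\Sigma)$. We compute $M$ by listing, for each
$\sigma\in\S(\Sigma)$, its open children in $\S(\Sigma)$.

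\section{Double restrictions}\label{double}

The fifteen pairs form the eight classes that head the subsections below.
In each proof, $F$ stands for the series being computed.

\subsection{a) $\{123,132\}\approx\{123,213\}$}

\begin{prop}\label{pa}
$\displaystyle F_{\{123,132\}}=1+fD+\frac{t\,\bigl(1+(e+f+z)D\bigr)}{1-4t}.$
\end{prop}

\begin{proof}
The nonempty members that are not open are the single blocks
$\delta_m\oplus1$, so $F=1+fD+M$. The two patterns together say that no
entry is followed by two larger ones. Hence a child $\sigma^{ij}$ of a
member is a member exactly when $i,j\le1$.

We apply Lemma~\ref{key}. The empty permutation has one child, of weight
$t$. An open $\sigma$ has four, each of weight $t\,w(\sigma)$. The block
$\delta_m\oplus1$ has three open children, in which its last entry gets
weight $e$, $f$ or $z$. Thus
\begin{equation}\label{ea}
M=t+4tM+t(e+f+z)D.\qedhere
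\end{equation}
\end{proof}

\subsection{b, b') $\{231,321\}\sim\{312,321\}$}

\begin{prop}
$\displaystyle F_{\{312,321\}}=\Bigl(1-f-\frac t{1-e}\Bigr)^{-1}.$
\end{prop}

\begin{proof}
The members are the direct sums of blocks $\iota_m\ominus1$. Such a block
has weight $f$ if $m=0$ and $e^mz$ if $m\ge1$.
\end{proof}

\subsection{c) $\{132,213\}$}

\begin{prop}\label{pc}
$\displaystyle F_{\{132,213\}}=I+\frac t{1-4t}\Bigl(I+\frac e{1-e}+\frac z{1-z}\Bigr).$
\end{prop}

\begin{proof}
The open members are those with at least two blocks, so $F=I+M$. The
deletion shortens the first and the last block by one entry each. To undo
it, at each end we either add a block of length $1$ or lengthen the end
block. So an open $\sigma$ has four children, each of weight
$t\,w(\sigma)$. For $m\ge1$, the single block $\iota_m$ has the three open
children $\iota_{m+1}\ominus1$, $1\ominus\iota_m\ominus1$ and
$1\ominus\iota_{m+1}$. Thus
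\begin{equation}\label{ec}
M=t+4tM+t\sum_{m\ge1}(e^m+f^m+z^m).\qedhere
\end{equation}
\end{proof}

\subsection{d) $\{231,312\}$}

\begin{prop}\label{pd}
$\displaystyle F_{\{231,312\}}=\frac1{2-D}.$
\end{prop}

\begin{proof}
The members are the direct sums of nonempty decreasing blocks, and these
blocks have total weight $D-1$.
\end{proof}

\subsection{e, e') $\{132,231\}\approx\{213,231\}\sim\{132,312\}\approx\{213,312\}$}

\begin{prop}\label{pe}
$\displaystyle F_{\{132,231\}}=I\Bigl(1+\frac{t(1+f)}{1-z-2t}\Bigr).$
\end{prop}

\begin{proof}
Appending a tail keeps a permutation in the class, so $F=I(1+M)$. An open
member starts with its maximum. So the children to be counted have $i=0$,
with the new $1$ inserted next to the smallest entry of $\sigma$.

If $\sigma=\rho\oplus\iota_m$ with $\rho$ open, the whole tail is late in
both children, and each has weight $t\,w(\rho)z^m$. If $\sigma=\iota_m$,
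the children have weights $tz^m$ (for $m\ge0$) and $tfz^{m-1}$ (for
$m\ge1$). Thus
\[M=\frac t{1-z}\,(2M+1+f).\qedhere\]
\end{proof}

\subsection{f) $\{132,321\}\approx\{213,321\}$}

\begin{prop}\label{pf}
$\displaystyle F_{\{132,321\}}=I\Bigl(1+\frac t{(1-e)(1-z)}\Bigr).$
\end{prop}

\begin{proof}
The weight of $(\iota_a\ominus\iota_b)\oplus\iota_c$ is $e^az^bf^c$.
\end{proof}

\subsection{g, g') $\{123,231\}\sim\{123,312\}$}

\begin{prop}\label{pg}
$\displaystyle F_{\{123,312\}}=D+(D-1)^2+\frac{t^2D}{(1-t)^2}
+\frac{et}{1-et}\Bigl(D+\frac t{1-t}\Bigr)^2.$
\end{prop}

\begin{proof}
The decreasing permutations give $D$. The other members are
$\pi=(\delta_a\oplus\delta_b)\ominus\delta_c$ with $a,b\ge1$ and $c\ge0$.
Those with $c=0$ give $(D-1)^2$. If $c\ge a+b$, then
$w(\pi)=t^{a+b}w(\delta_{c-a-b})$ by Lemma~\ref{sums}(2), which gives the
third term.

Now let $0<c<a+b$, and write $r^+=\max(r,0)$. The last $c$ entries of $\pi$
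are deficiencies. The run $\delta_a$ has the same displacements as the
first $a$ entries of $\delta_{a+c}$, so its weight is
$e^{\min(a,c)}w(\delta_{(a-c)^+})$. The same holds for $\delta_b$. Put
\[k=\min(a,c)+\min(b,c)-c=\min(a,\,b,\,c,\,a+b-c),\]
so that $c=k+(c-a)^++(c-b)^+$. Then
\[w(\pi)=e^kt^c\,w(\delta_{(a-c)^+})\,w(\delta_{(b-c)^+})
=(et)^k\,\phi(a-c)\,\phi(b-c),\]
where $\phi(r)=w(\delta_r)$ for $r\ge0$ and $\phi(r)=t^{-r}$ for $r<0$.
The formula for $c$ shows that $(a,b,c)\mapsto(k,a-c,b-c)$ is a bijection
of $\mathbb Z^3$, and our conditions on $a,b,c$ say exactly that $k\ge1$.
Since $\sum_{r\in\mathbb Z}\phi(r)=D+t/(1-t)$, we get the last term.
\end{proof}

\subsection{h) $\{123,321\}$}

\begin{prop}\label{ph}
$F_{\{123,321\}}=1+f+f^2+t+t(e+2f+z)+4t^2.$
\end{prop}

\begin{proof}
By the Erd\H os--Szekeres theorem \cite{ES}, every permutation of length at
least $5$ contains 123 or 321. The members of length $3$ are 132, 213, 231
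and 312, with weights $tf$, $tf$, $te$ and $tz$. A member of length $4$
cannot have $1$ or $4$ at either end. This leaves 2143, 2413, 3142 and
3412, each of weight $t^2$.
\end{proof}

\section{Triple restrictions}\label{triple}

The twenty triples form the following ten classes.
\begin{center}
a) $\{123,132,213\}$\qquad b) $\{231,312,321\}$\\
c) $\{123,132,231\}\approx\{123,213,231\}\sim\{123,132,312\}\approx\{123,213,312\}$\\
d) $\{132,231,321\}\approx\{213,231,321\}\sim\{132,312,321\}\approx\{213,312,321\}$\\
e) $\{132,213,231\}\sim\{132,213,312\}$\qquad
f) $\{132,231,312\}\approx\{213,231,312\}$\\
g) $\{123,231,312\}$\qquad h) $\{132,213,321\}$\\
i) $\{123,132,321\}\approx\{123,213,321\}$\qquad
j) $\{123,231,321\}\sim\{123,312,321\}$
\end{center}

\begin{theorem}\label{tt}
For the first triple in each class, $F_\Sigma$ is as follows.
\begin{align*}
&\text{a) }\ \frac{(1+f+f^2)(1-t)+t(e+z)}{(1+t)(1-3t+t^2)}
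&&\text{b) }\ \frac1{1-f-t}\\
&\text{c) }\ 1+fD+\frac{t(1+z)D}{1-t}
&&\text{d) }\ I\Bigl(1+\frac t{1-z}\Bigr)\\
&\text{e) }\ I+\frac t{1-t}\Bigl(D+\frac z{1-z}\Bigr)
&&\text{f) }\ 1+(D-1)I\\
&\text{g) }\ D+(D-1)^2
&&\text{h) }\ I+\frac t{(1-e)(1-z)}\\
&\text{i) }\ 1+f+f^2+t+t(e+f+z)+t^2
&&\text{j) }\ 1+f+f^2+t+t(2f+z)+t^2
\end{align*}
\end{theorem}

\begin{proof}
{\bf a)} The members are the skew sums of blocks $1$ and $12$. Among those
with at least two blocks, the members $1\ominus\sigma\ominus1$ and
$12\ominus\sigma\ominus12$ contribute $tF$ and $t^2F$. Let $N$ be the total
weight of the members whose end blocks differ. These are 231, 312 and, for
each open $\sigma$, one child for each end block of $\sigma$ equal to $1$
(lengthen that block, and add a block $1$ at the other end). By
Lemma~\ref{key},
\[F=1+f+f^2+(t+t^2)F+N,\qquad N=t(e+z)+t(2tF+N).\]
Eliminating $N$ gives the formula.

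{\bf c)} Here $F=1+fD+M$. By the proofs of Propositions \ref{pa}
and~\ref{pe}, the children to be counted have $i=0$ and $j\le1$, with the
new $1$ next to the smallest entry of $\sigma$. That entry is one of the
last two. So $j=1$ is allowed for every nonempty $\sigma$, and $j=0$ only
for decreasing $\sigma$. Thus $M=tM+tzD+tD$.

{\bf e)} The members are the permutations $\delta_a\ominus\iota_b$, and
$F=I+M$. In the proof of Proposition~\ref{pc} we must now add a block $1$
on the left. On the right we may lengthen the last block of any nonempty
$\sigma$, but we may add a block only if $\sigma$ is decreasing. Thus
$M=tM+tz/(1-z)+tD$.

{\bf b, f, g)} In Proposition~\ref{pd}, avoiding 321 means that all blocks
have length at most $2$. Avoiding 132 means that all blocks after the first
have length $1$. Avoiding 123 means that there are at most two blocks.

{\bf d, h)} In Proposition~\ref{pf}, the permutation
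$(\iota_a\ominus\iota_b)\oplus\iota_c$ avoids 231 exactly when $a=1$, and
213 exactly when $c=0$.

{\bf i, j)} Use the list in the proof of Proposition~\ref{ph}. In length
$4$ only 3412 avoids 132, and only 2143 avoids 231.
\end{proof}

It remains to consider $|\Sigma|\ge4$. If $\Sigma$ contains both 123 and
321, then $F_\Sigma$ is a polynomial, read off from the same list.
Otherwise $\Sigma$ contains at least three of the four non-monotone
patterns. Up to symmetry, they avoid leave only the permutations
$\delta_a\ominus\iota_b$ with $b\ge1$ (case e), the permutations
$\delta_a\oplus\iota_b$ with $a\ge1$ (case f), or, if there are four, the
monotone permutations. The pattern 321 then bounds $a$, and 123 bounds $b$.
Including the empty permutation, Lemma~\ref{sums} gives:
\[
\begin{array}{l|c|c|c}
\text{non-monotone patterns}&\text{alone}&\text{with }321&\text{with }123\\ \hline
132,213,231&\text{case e)}&I+t/(1-z)&D+f^2+tz+t^2D\\
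132,231,312&\text{case f)}&(1+t)I&D+f(D-1)\\
132,213,231,312&I+D-1-f&I+t&D+f^2
\end{array}
\]
This completes the proof of Theorem~\ref{main}.

\section{Pattern-avoiding involutions}\label{invol}

An involution has as many excedances as deficiencies, so nothing is lost by
setting $q=1$. Let $G_\Sigma$ be the total weight of the involutions in
$\S(\Sigma)$, where now $t=z^2$.

\begin{theorem}[\cite{E}]
If $\Sigma$ contains $231$ or $312$, then
$G_\Sigma=F_{\Sigma\cup\{231,312\}}(x,1,z)$. For the remaining pairs,
\begin{align*}
G_{\{123,132\}}=G_{\{123,213\}}&=\frac{(1+fD)(1-t)}{1-2t},
&G_{\{132,213\}}&=\frac{I(1-t)}{1-2t},\\
G_{\{132,321\}}=G_{\{213,321\}}&=\frac I{1-t},
&G_{\{123,321\}}&=1+f+f^2+t+2tf+2t^2.
\end{align*}
\end{theorem}

\begin{proof}
As noted in \cite{SS}, an involution that avoids one of 231 and 312 avoids
both, and every member of $\S(231,312)$ is an involution, being a direct
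sum of decreasing blocks. This gives the first claim.

The reflection behind $\approx$ preserves involutions. Since
$(\sigma^{ij})^{-1}=(\sigma^{-1})^{ji}$, a child is an involution exactly
when $\sigma$ is one and $i=j$. Keeping only these children turns
\eqref{ea} into $M=t+2tM+tfD$, and \eqref{ec} into $M=t+2tM+t(I-1)$. In
Proposition~\ref{pf} we keep the terms with $a=b$. In Proposition~\ref{ph}
we discard 231, 312, 2413 and 3142.
\end{proof}

\section{Final remarks}

Clearing denominators turns our formulas into the fractions printed in
\cite{E}. For instance, Proposition~\ref{pg} becomes
\[\frac{1+f+f^2-2t+3t^2-f^2t-t^3+et\,(f+3t-4t^2-2ft^2)}{(1-t)^3(1-et)}.\]

Displacements also give a quick derivation of the continued fractions in
\cite{E}, which are not part of Theorem~\ref{main}. Fix $k\le\infty$. Let
$\mathcal A_h$ be the set of 312-avoiding permutations with no decreasing
subsequence longer than $k-h$. Let $A_h$ be its total weight, computed
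after adding $h$ to every displacement (such shifts are also used in
\cite{KTZ}). For $h<k$, the members of $\mathcal A_h$ are the direct sums
of blocks $\alpha\ominus1$ with $\alpha\in\mathcal A_{h+1}$. In such a
block the entries of $\alpha$ are shifted by $h+1$, and the last entry has
shifted displacement $h-|\alpha|$. If $|\alpha|\le h$, every entry of
$\alpha$ has weight $e$. Hence
\[A_h=\Bigl(1-zA_{h+1}-(f-z)c_he^h-(e-z)\sum_{m<h}c_me^m\Bigr)^{-1},\]
where $c_m$ is the number of members of $\mathcal A_{h+1}$ of length $m$.
For finite $k$ we have $A_k=1$ and $A_0=F_{\{312,(k+1)\cdots21\}}$. For
$k=\infty$ the $c_m$ are the Catalan numbers and $A_0=F_{\{312\}}$.

The paper \cite{E} also has results on the single patterns 123, 132, 213
and 321, and on 132 paired with a long monotone pattern. These are not
reproved here. Since Lemma~\ref{key} holds for all 132-avoiding
permutations, it may be useful for other sets of patterns containing 132.

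\begin{thebibliography}{9}

\bibitem{DGPS} R. Dougherty-Bliss, A. B. Galv\'an, M. Polley and
D. Shuster, Enumerating separable derangements, arXiv:2608.27583.

\bibitem{E} S. Elizalde, Multiple pattern avoidance with respect to fixed
points and excedances, \emph{Electron. J. Combin.} 11 (2004), \#R51;
arXiv:math/0311211.

\bibitem{ED} S. Elizalde and E. Deutsch, A simple and unusual bijection for
Dyck paths and its consequences, \emph{Ann. Comb.} 7 (2003), 281--297.

\bibitem{ES} P. Erd\H os and G. Szekeres, A combinatorial problem in
geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{K} C. Krattenthaler, Permutations with restricted patterns and
Dyck paths, \emph{Adv. in Appl. Math.} 27 (2001), 510--530.

\bibitem{KTZ} T. Krityakierne, T. A. Thanatipanonda and D. Zeilberger, The
distribution of double deficiencies in pattern-avoiding permutations,
arXiv:2609.10492.

\bibitem{MR} T. Mansour and A. Robertson, Refined restricted permutations
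avoiding subsets of patterns of length three, \emph{Ann. Comb.} 6 (2002),
407--418.

\bibitem{RSZ} A. Robertson, D. Saracino and D. Zeilberger, Refined
restricted permutations, \emph{Ann. Comb.} 6 (2002), 427--444.

\bibitem{SS} R. Simion and F. Schmidt, Restricted permutations,
\emph{European J. Combin.} 6 (1985), 383--406.

\end{thebibliography}

\end{document}
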